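\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\AAa{\mathcal{A}}
\def\EE{\mathcal{E}}
\def\NN{\mathcal{N}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\VV{\mathcal{V}}
\def\WW{\mathcal{W}}
\def\dist{{\rm dist}}
\def\pa{\partial}
\def\stst{\subset\subset}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\om{\omega}
\def\Om{\Omega}
\def\vp{\varphi}

\begin{document}

\title[Short proofs for the quasi-potential]{Short proofs of the existence and regularity of the quasi-potential of stationary and quasi-stationary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
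Mou, Qi, Shen and Yi obtained a large deviation principle for stationary and quasi-stationary densities near a general maximal attractor, and the local and global regularity of the quasi-potential when the attractor is a normally contracting manifold. We give short, self-contained proofs of these three theorems, with no extra hypothesis and no loss of differentiability. The large deviation principle comes from one test function in the Fokker-Planck equation. The regularity comes from one weighted linear estimate for a boundary value problem on a finite time interval. Neither viscosity solutions nor invariant manifold theory is used, and the regularity theorems do not require the attractor to be an equivalence class.
\end{abstract}

\maketitle

\tableofcontents

\section{\bf Introduction}

A stationary or quasi-stationary density $u_\ep$ of the randomly perturbed system
$$
\dot x=b(x)+\ep\sigma(x)\dot W_t
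$$
is expected to behave like $e^{-2V/\ep^2}$ as $\ep\to0$, where $V$ is the quasi-potential of Freidlin and Wentzell \cite{FW}. Making this precise amounts to a large deviation principle (LDP) for $u_\ep$. Any finer description of $u_\ep$, such as the asymptotics of the prefactor, also requires derivatives of $V$.

For an attracting equilibrium, the LDP for stationary densities goes back to \cite{Sheu,Day,BB}, and the regularity of $V$ in the linearly stable case to Day and Darden \cite{DD}. Regularity near hyperbolic periodic orbits is known in weak KAM theory \cite{Bernard}. Mou, Qi, Shen and Yi \cite{MQSY} treated general attractors for the LDP, and normally contracting manifolds for the regularity. More recently, Gao and Han \cite{GH} studied the density asymptotics for a class of drifts with finitely many equilibria. Wiggins \cite{Wiggins} constructed the Lagrangian manifold of fluctuation paths over a normally hyperbolic manifold, as a union of strong unstable fibers.

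Our purpose is to give simpler proofs of the LDP and the two regularity theorems of \cite{MQSY}. Besides basic ODE theory and calculus of variations, we use only Harnack's inequality and the interior gradient estimate for linear elliptic equations.

\subsection{Setup and main results}

Fix an integer $k\ge3$, a connected open set $\Om\subset\R^d$, a vector field $b\in C^k(\Om;\R^d)$ with local flow $\vp^t$, and a symmetric positive definite matrix field $A=(a^{ij})\in C^{k+1}(\Om)$. Repeated indices are summed, and $|v|^2_{A^{-1}}:=v^\top A^{-1}v$. Set
$$
H(x,p)=p^\top A(x)p+b(x)\cdot p,\qquad L(x,v)=\tfrac14|v-b(x)|^2_{A^{-1}(x)}.
$$
Completing the square gives
\begin{equation}\label{square}
L(x,v)=p\cdot v-H(x,p)+\tfrac14|v-b(x)-2A(x)p|^2_{A^{-1}(x)}.
\end{equation}
A \emph{path} is an $H^1_{loc}$ curve $\phi$ in $\Om$, and its \emph{action} is $I(\phi)=\int L(\phi,\dot\phi)\,dt$. Let $\VV(y,x)$ be the infimum of the action over paths going from $y$ to $x$ in finite time. The hypotheses of \cite{MQSY} are as follows.

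\begin{itemize}
\item[\bf(H1)] $\vp^t(\Om)\subset\Om$ for $t\ge0$. There is a compact invariant set $\AAa\subset\Om$ such that $\dist(\vp^t(x),\AAa)\to0$ as $t\to\infty$, uniformly for $x$ in compact subsets of $\Om$.

\item[\bf(H2)] For each small $\ep>0$, $u_\ep$ is a positive probability density on $\Om$ and a classical solution of
$$
\tfrac{\ep^2}{2}\pa_{ij}(a^{ij}u_\ep)-\nabla\cdot(bu_\ep)=-\la_\ep u_\ep
$$
for some $\la_\ep\ge0$. The family $\{u_\ep\,dx\}_\ep$ is tight in $\Om$.

\item[\bf(H3)] $\VV(y,x)=0$ for all $x,y\in\AAa$.

\item[\bf(H4)] $\AAa$ is a $C^k$ submanifold of dimension less than $d$, with a $D\vp^t$-invariant splitting $\R^d=S(x)\oplus T_x\AAa$, $x\in\AAa$, such that
$$
\|D\vp^t|_{S(x)}\|\le Ce^{-\be_*t}\ \ (t\ge0),\qquad \|D\vp^t|_{T_x\AAa}\|\le Ce^{\be_0|t|}\ \ (t\in\R).
$$
Here $0<(k'+1)\be_0<\be_*$ for some integer $2\le k'\le k-1$.
\end{itemize}
The last inequality is written as $\be_0/(\be_*-\be_0)<1/k'$ in \cite{MQSY}.

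Let $\Phi_x$ be the set of paths on $(-\infty,0]$ with $\phi(0)=x$ and $\dist(\phi(t),\AAa)\to0$ as $t\to-\infty$. The \emph{quasi-potential} is
$$
V(x):=\min_{y\in\AAa}\VV(y,x)=\inf_{\phi\in\Phi_x}I(\phi),
$$
and a \emph{minimizer for $x$} is a path attaining the second infimum. Segments run at unit speed show that $\VV(y,x)\le C|x-y|$ locally. Together with the invariance of $\AAa$, this shows that the two formulas agree, and that $V$ is locally Lipschitz, vanishes on $\AAa$, and satisfies $V(x)-V(y)\le\VV(y,x)$. Set
$$
\rho_V:=\liminf_{x\to\pa\Om}V(x)=\sup_{K\subset\Om\text{ compact}}\ \inf_{\Om\setminus K}V,\qquad \Om^V:=\{V<\rho_V\}.
$$
Then $\{V\le\rho\}$ is compact whenever $\rho<\rho_V$.

\begin{thmx}[Large deviation principle]\label{thm-A}
Assume {\bf(H1)}-{\bf(H3)}. For every $\alpha\in(0,1)$, $\frac{\ep^2}{2}\ln u_\ep\to-V$ in $C^\alpha(\Om^V)$ as $\ep\to0$, that is, in the $C^\alpha$ norm on each compact subset of $\Om^V$.
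\end{thmx}

The regularity theorems involve the Hamilton-Jacobi equation (HJE) $H(x,\nabla V)=0$ and the local flow $\Phi_H^t$ of
\begin{equation}\label{ham}
\dot\phi=b(\phi)+2A(\phi)p,\qquad \dot p=-\nabla b(\phi)^\top p-p^\top\nabla A(\phi)p.
\end{equation}

\begin{thmx}[Local regularity]\label{thm-B}
Assume {\bf(H1)} and {\bf(H4)}. There is $\rho_0\in(0,\rho_V]$ such that $\OO:=\{V<\rho_0\}\stst\Om$ and the following hold.
\begin{itemize}
\item[(1)] $V\in C^{k'+1}(\OO)$ and $H(x,\nabla V)=0$ in $\OO$. At each $x\in\AAa$, the Hessian of $V$ is positive semi-definite with kernel $T_x\AAa$. In particular, it is positive definite on $T_x^\perp\AAa$.

\item[(2)] $\WW^u:=\{(x,\nabla V(x)):x\in\OO\}$ is a $d$-dimensional $C^{k'}$ Lagrangian submanifold, and $\Phi_H^t\WW^u\subset\WW^u$ for $t\le0$. For each $\be\in(0,\be_*)$ there is $C>0$ such that
$$
\sup_{(x,p)\in\WW^u}\dist\big(\Phi_H^t(x,p),\AAa\times\{0\}\big)\le Ce^{\be t},\qquad t\le0.
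$$

\item[(3)] Each $x\in\OO$ has exactly one minimizer $\phi$. It is $C^1$, $V$ is non-decreasing along it, and $(\phi,\nabla V(\phi))$ solves \eqref{ham}. In particular, $\dot\phi=b(\phi)+2A(\phi)\nabla V(\phi)$.
\end{itemize}
\end{thmx}

To recover the formulation in \cite{MQSY}, take $\OO_0=\OO$, $\OO_1=\OO_2=\{V<\rho_0/2\}$ and $F=\nabla V$.

\begin{thmx}[Global regularity]\label{thm-C}
Assume {\bf(H1)} and {\bf(H4)}. There is a connected open set $G$, dense in $\Om^V$ and containing $\OO$, such that $V\in C^{k'+1}(G)$. Each $x\in G$ has exactly one minimizer $\phi$. It lies in $C^1((-\infty,0];G)$, and $(\phi,\nabla V(\phi))$ solves \eqref{ham} and belongs to $\WW^u$ for all sufficiently negative times.
\end{thmx}

\subsection{Comments on approaches}

\paragraph{\bf Comments on the proof of Theorem \ref{thm-A}}
In \cite{MQSY}, a subsequential limit $W$ of $-\frac{\ep^2}{2}\ln u_\ep$ is identified through viscosity solutions and a control problem with exit times. Here $W\le V$ follows from the convexity of $H$, and $W\ge V$ from a test function built out of a smooth strict subsolution close to $V$. Such subsolutions were used by Ishii and Souganidis \cite{IS} for exit problems. Testing a Fokker-Planck equation against functions of a Lyapunov function is the method of \cite{HJLY,JSY}.

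The test function also settles a point that the HJE cannot. For $0<c<\rho_V$, the function $\min\{V,c\}$ is a viscosity solution in $\Om$ that vanishes exactly on $\AAa$, so it has to be excluded as a limit. In \cite[Subsection 2.3]{MQSY} it is shown that $W=V$ on $\{W<\rho_*\}$, where $\rho_*=\liminf_{x\to\pa\Om}W$, and then $\rho_*=\rho_V$ is asserted. As far as we can see, that argument gives only $\rho_*\le\rho_V$. Step 3 in Subsection \ref{sub-ldp} excludes these limits by using the sign of $\la_\ep$.

\medskip

\paragraph{\bf Comments on the proof of Theorem \ref{thm-B}}
The obstacle is that \eqref{ham} has neutral directions transverse to $\AAa\times\{0\}$. The proof in \cite{MQSY} splits the linearization of \eqref{ham}, applies Fenichel's theory of unstable fibrations \cite{Fenichel}, and then shows separately that the resulting vector field is conservative.

We instead solve \eqref{ham} on $[-T,0]$, starting on the normal bundle of $\AAa$ and ending above a given point $x$. The final momentum is then automatically a gradient in $x$. The substitution $p=e^{\be t}r$ turns the neutral directions into contracting ones, and it costs no derivatives because $H$ is polynomial in $p$. After it, a single linear estimate gives existence, uniqueness, bounds on $k'$ derivatives, and convergence as $T\to\infty$. Finite-time boundary value problems of this kind are due to Shilnikov (see \cite{SSTC}), and the use of a different exponential weight for each derivative is familiar from center manifold theory \cite{VG}. The fibration of $\WW^u$, an intermediate result of \cite{MQSY}, is neither needed nor reproved here.

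\medskip

\paragraph{\bf Comments on the proof of Theorem \ref{thm-C}}
For this theorem, \cite{MQSY} refers to the arguments of \cite{DD}. We keep their plan of propagating regularity along minimizers and give a full proof. Conjugate points are excluded by the Lipschitz estimate for momenta from weak KAM theory \cite{Fathi}.

\subsection{Organization of the rest of the paper}
Section \ref{sec-ldp} contains the proof of Theorem \ref{thm-A} and is independent of what follows. A regular solution of the HJE is built in Section \ref{sec-ham}. Theorems \ref{thm-B} and \ref{thm-C} are deduced in Section \ref{sec-reg}.

\section{\bf Large deviation principle}\label{sec-ldp}

In this section we assume {\bf(H1)}-{\bf(H3)}.

\subsection{Subsolutions}

\begin{lem}\label{lem-sub}
Let $W$ be locally Lipschitz on $\Om$.
\begin{itemize}
\item[(1)] If $H(x,\nabla W)\le f$ a.e.\ with $f$ continuous, then the mollifications $W_n$ of $W$ satisfy $H(x,\nabla W_n)\le f+o(1)$ locally uniformly.
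\item[(2)] $H(x,\nabla W)\le0$ a.e.\ if and only if $W(x)-W(y)\le\VV(y,x)$ for all $x,y\in\Om$. In particular, $H(x,\nabla V)\le0$ a.e.
\end{itemize}
\end{lem}

\begin{proof}
(1) follows from Jensen's inequality and the uniform continuity of $H$ on compact sets.

(2) If $H(x,\nabla W)\le0$ a.e., then \eqref{square} and (1) give $\frac{d}{dt}W_n(\phi)\le L(\phi,\dot\phi)+o(1)$ along any path on a compact time interval. Integrate and let $n\to\infty$. Conversely, at a point of differentiability the paths $x+tv$ give $\nabla W(x)\cdot v\le L(x,v)$. Take $v=b+2A\nabla W$ and use \eqref{square}.
\end{proof}

\begin{lem}\label{lem-strict}
Let $K\subset\Om$ be compact and $\eta>0$. There is a function $\Theta$, smooth near $K$, such that $|\Theta-V|\le\eta$ on $K$ and $H(x,\nabla\Theta)<0$ on $K\cap\{V\ge\eta\}$.
\end{lem}

\begin{proof}
Take $g\in C^1(\Om)$ with $g=0$ near $\AAa$ and $g=1$ on $\{V\ge\eta\}$, and set $U(x)=\int_0^\infty g(\vp^t(x))\,dt$. By {\bf(H1)}, the integral is locally over a bounded interval. Hence $U\in C^1(\Om)$ and $b\cdot\nabla U=-g$. For $0<\theta<1$, convexity gives
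$$
H\big(x,(1-\theta)\nabla V+\theta^2\nabla U\big)\le\theta H(x,\theta\nabla U)=-\theta^2g+\theta^3\nabla U^\top A\nabla U\quad\text{a.e.}
$$
Fix $\theta$ small and mollify $(1-\theta)V+\theta^2U$, using Lemma \ref{lem-sub} (1).
\end{proof}

\subsection{Proof of Theorem \ref{thm-A}}\label{sub-ldp}

Put $h=\ep^2/2$, $W_\ep=-h\ln u_\ep$ and $L_\ep=ha^{ij}\pa_{ij}+b\cdot\nabla$. By {\bf(H2)},
\begin{equation}\label{test}
\int u_\ep L_\ep\psi=-\la_\ep\int u_\ep\psi\le0\qquad\text{for }0\le\psi\in C_c^2(\Om).
\end{equation}

\paragraph{\bf Step 1} We show that $\{W_\ep\}$ is precompact.

By tightness, there is a compact set $K_0$ with $\int_{K_0}u_\ep\ge\frac12$ for all $\ep$. Taking $\psi=1$ on $K_0$ in \eqref{test} gives $\la_\ep\le C$. The function $v(y)=u_\ep(x+hy)$ solves
$$
a^{ij}\pa_{ij}v+(2h\pa_ia^{ij}-b^j)\pa_jv+h(h\pa_{ij}a^{ij}-\nabla\cdot b+\la_\ep)v=0
$$
in the unit ball, with coefficients evaluated at $x+hy$. A positive solution of a uniformly elliptic linear equation in the unit ball satisfies $|\nabla v(0)|\le Cv(0)$, where $C$ depends only on $d$, the ellipticity constant and the $C^1$ norms of the coefficients. This is Harnack's inequality combined with the interior gradient estimate \cite[Theorems 8.20 and 8.32]{GT}. Hence $\nabla W_\ep$ is locally bounded, uniformly for small $\ep$.

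The choice of $K_0$ gives $\min_{K_0}W_\ep\le Ch$. The bound $\int_{B_h(x)}u_\ep\le1$ gives $W_\ep(x)\ge-Ch|\ln h|$ locally uniformly. Since $\Om$ is connected, every sequence $\ep\to0$ has a subsequence along which $W_\ep\to W$ in $C^\alpha$ on compact sets, where $W$ is locally Lipschitz and $\min_\Om W=0$. It remains to prove that $W=V$ in $\Om^V$.

\medskip

\paragraph{\bf Step 2} We show that $W\le V$.

By the equation for $u_\ep$ and Step 1,
$$
H(x,\nabla W_\ep)=ha^{ij}\pa_{ij}W_\ep+O(h)
$$
locally uniformly, and the right side tends to $0$ in distributions. Since $\nabla W_\ep\to\nabla W$ weakly in $L^2_{loc}$ and $H$ is convex in $p$, we get $H(x,\nabla W)\le0$ a.e. Thus $W(x)-W(y)\le\VV(y,x)$ by Lemma \ref{lem-sub}. It follows that $W$ is non-increasing along orbits of $\vp^t$ and, by {\bf(H3)}, constant on $\AAa$. By {\bf(H1)}, this constant is $\min W=0$. Taking $y\in\AAa$ gives $W\le V$.

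\medskip

\paragraph{\bf Step 3} We show that $W(x_0)\ge V(x_0)$ for $x_0\in\Om^V$.

We may assume $V(x_0)>0$. Fix $\rho\in(V(x_0),\rho_V)$, and let $0<\eta<V(x_0)$ satisfy $V(x_0)+3\eta<\rho$. Take $\Theta$ from Lemma \ref{lem-strict} with $K=\{V\le\rho\}$. Define
$$
\chi=1-e^{(\Theta-\rho+2\eta)/h},\qquad \psi=\chi_+^3\ \text{ on }K,\qquad\psi=0\ \text{ elsewhere}.
$$
The support of $\psi$ lies in $\{V\le\rho-\eta\}$, so $\psi\in C_c^2(\Om)$. Since $s\mapsto s_+^3$ is convex, on $K$ we have
$$
L_\ep\psi\ge3\chi_+^2L_\ep\chi=\frac3h\,\chi_+^2\big(-H(x,\nabla\Theta)-ha^{ij}\pa_{ij}\Theta\big)e^{(\Theta-\rho+2\eta)/h}.
$$
Therefore \eqref{test} yields
$$
\int_K\chi_+^2\big(-H(x,\nabla\Theta)-Ch\big)e^{\Theta/h}u_\ep\le0.
$$
For small $h$, the factor in parentheses is bounded below by a positive constant on $K\cap\{V\ge\eta\}$. This set contains a ball $B$ centered at $x_0$ on which $\chi\to1$ uniformly, because $\Theta(x_0)<\rho-2\eta$. Hence
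$$
\int_Be^{(\Theta-W_\ep)/h}\le C\int_{\{V<\eta\}}e^{\Theta/h}u_\ep\le Ce^{2\eta/h}.
$$
Letting $\ep\to0$ along the subsequence gives $\Theta-W\le2\eta$ on $B$. So $W(x_0)\ge V(x_0)-3\eta$, and $\eta$ is arbitrarily small. \qed

\section{\bf Finite-time Hamiltonian dynamics and a regular solution of the HJE}\label{sec-ham}

From now on we assume only {\bf(H1)} and {\bf(H4)}. Fix $\be$ with $(k'+1)\be_0<\be<\be_*$ and put $\ga=\be/(k'+1)$. Then
\begin{equation}\label{gap}
\be_0<j\ga<\be-\be_0,\qquad j=1,\dots,k'.
\end{equation}
In the variables $Y=(\phi,r)$ with $r=e^{-\be t}p$, the system \eqref{ham} reads
\begin{equation}\label{scaled}
\dot Y=Z(t,Y):=\Big(b(\phi)+2e^{\be t}A(\phi)r,\ \ -\be r-\nabla b(\phi)^\top r-e^{\be t}r^\top\nabla A(\phi)r\Big).
\end{equation}
The field $Z$ is $C^{k'}$. Its $Y$-derivatives up to order $k'$ are bounded on compact sets, uniformly in $t\le0$.

For a function on $[-T,0]$, or on $(-\infty,0]$ if $T=\infty$, set $\|y\|_\om=\sup_te^{\om t}|y(t)|$. Constants, including those implicit in $\lesssim$, do not depend on $T$ or on the trajectories considered.

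\subsection{A linear estimate}

Let $z(t)$ be an orbit of $\vp^t$ in $\AAa$. Put $B(t)=\nabla b(z(t))$ and $\Psi(t,s)=D\vp^{t-s}(z(s))$. Let $P(t)$ be the projection onto $S(z(t))$ along $T_{z(t)}\AAa$, and let $Q=I-P$. These projections are uniformly bounded. Indeed, for $\tau>0$ and with $\Psi=\Psi(t+\tau,t)$,
$$
e^{-\be_0\tau}|Qv|\lesssim|\Psi Qv|\lesssim|\Psi v|+e^{-\be_*\tau}(|v|+|Qv|),
$$
and it suffices to fix $\tau$ large.

The linearization of \eqref{scaled} at $(z,0)$, with source terms, is
\begin{equation}\label{lin}
\dot\xi=B\xi+2e^{\be t}A(z)q+f,\qquad \dot q=-\be q-B^\top q+g.
\end{equation}
The second equation has the propagator $\Psi^*(t,s)=e^{-\be(t-s)}\Psi(s,t)^\top$. By {\bf(H4)} and transposition, for $t\ge s$,
\begin{equation}\label{rates}
\begin{aligned}
\|\Psi(t,s)P(s)\|&\lesssim e^{-\be_*(t-s)},&\qquad \|\Psi(t,s)\|+\|\Psi(s,t)Q(t)\|&\lesssim e^{\be_0(t-s)},\\
\|\Psi^*(t,s)Q^\top(s)\|&\lesssim e^{-(\be-\be_0)(t-s)},& \|\Psi^*(s,t)P^\top(t)\|&\lesssim e^{-(\be_*-\be)(t-s)}.
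\end{aligned}
\end{equation}

\begin{lem}\label{lem-lin}
Fix $\om\in[0,\be-\be_0)$. Let $1\le T\le\infty$, and let $y=(\xi,q)$ solve \eqref{lin} with $\|y\|_\om<\infty$. Put
$$
\La=\|(f,g)\|_\om+e^{-\om T}\big(|P\xi(-T)|+|Q^\top q(-T)|\big),
$$
omitting the last term if $T=\infty$. Then
\begin{equation}\label{q-est}
\|q\|_\om\lesssim|q(0)|+\La\qquad\text{and}\qquad|q(0)|\lesssim|P\xi(0)|+\La.
\end{equation}
If moreover $\om>\be_0$, then $\|y\|_\om\lesssim|\xi(0)|+\La$.
\end{lem}

\begin{proof}
We write the formulas for finite $T$. For $T=\infty$, the terms at time $-T$ disappear in the limit, by \eqref{rates} and $\|y\|_\om<\infty$.

Put $\zeta=P^\top q(0)$ and $\ell(t)=\Psi(0,t)^\top\zeta$. Then $\dot\ell=-B^\top\ell$, $\ell=P^\top\ell$ and $|\ell(t)|\lesssim e^{\be_*t}|\zeta|$. Integrating $Q^\top q$ from $-T$ and $P^\top q$ from $0$, we find $q=e^{-\be t}\ell+\tilde q$, where
$$
\tilde q(t)=\Psi^*(t,-T)Q^\top q(-T)+\int_{-T}^t\Psi^*(t,s)Q^\top g\,ds-\int_t^0\Psi^*(t,s)P^\top g\,ds.
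$$
Since $0\le\om<\be-\be_0$, \eqref{rates} gives $\|\tilde q\|_\om\lesssim\La$. The first inequality in \eqref{q-est} follows.

Next, integrate the identity
$$
\frac{d}{dt}(\ell\cdot\xi)=2\ell^\top A\ell+\ell\cdot\big(2e^{\be t}A\tilde q+f\big)
$$
over $[-T,0]$. We have $\ell\cdot\xi=\ell\cdot P\xi$, and $|\ell|\gtrsim|\zeta|$ on $[-1,0]$. As $\om<\be_*$, we obtain
$$
|\zeta|^2\lesssim\int_{-T}^0\ell^\top A\ell\,dt\lesssim|\zeta|\big(|P\xi(0)|+\La\big).
$$
Since $q(0)=\zeta+\tilde q(0)$, this proves the second inequality.

Finally, $\tilde f=f+2e^{\be t}Aq$ satisfies $\|\tilde f\|_\om\lesssim|\xi(0)|+\La$ by \eqref{q-est}, and
$$
\xi(t)=\Psi(t,-T)P\xi(-T)+\int_{-T}^t\Psi(t,s)P\tilde f\,ds+\Psi(t,0)Q\xi(0)-\int_t^0\Psi(t,s)Q\tilde f\,ds.
$$
If $\be_0<\om<\be_*$, then \eqref{rates} gives $\|\xi\|_\om\lesssim|\xi(0)|+\La$.
\end{proof}

\subsection{The boundary value problem}

Let $\NN=\{(x,r):x\in\AAa,\ r\perp T_x\AAa\}$ be the normal bundle, a $C^{k-1}$ manifold of dimension $d$. Let $\pi$ be the nearest point projection onto $\AAa$, and $\Pi(x)$ the orthogonal projection onto $T_{\pi(x)}\AAa$. Both are $C^{k-1}$ near $\AAa$, and $D\pi=\Pi$ on $\AAa$. The map
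$$
\Ga(x,r)=\big(x-\pi(x),\ \Pi(x)r\big)
$$
vanishes on $\NN$.

For a solution $Y=(\phi,r)$ of \eqref{scaled} and an orbit $z$ in $\AAa$, set
$$
M=\sup_t\big(e^{-\be t}|\phi(t)-z(t)|+|r(t)|\big).
$$
Let $\de>0$ be small; in particular, the closed $\de$-neighborhood of $\AAa$ lies in $\Om$. For $1\le T<\infty$, we call a solution on $[-T,0]$ \emph{admissible} if $Y(-T)\in\NN$ and $M<\de$, where $z$ is the orbit with $z(-T)=\phi(-T)$. For $T=\infty$, we call it admissible if $M<\de$ for some orbit $z$ in $\AAa$.

\begin{lem}\label{lem-adm}
If $\de$ is small enough, the following hold for every admissible $Y$.
\begin{itemize}
\item[(1)] If $T<\infty$, then $M\lesssim|r(0)|\lesssim\dist(\phi(0),\AAa)$.
\item[(2)] Let $\om\in\{\ga,2\ga,\dots,k'\ga\}$. If $y=(\xi,q)$ solves $\dot y=D_YZ(t,Y)y+R$ and $\|y\|_\om<\infty$, then
$$
\|y\|_\om\lesssim|\xi(0)|+\|R\|_\om+e^{-\om T}\big|D\Ga(Y(-T))\,y(-T)\big|,
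$$
the last term being omitted if $T=\infty$.
\end{itemize}
\end{lem}

\begin{proof}
The constants in this proof do not depend on $\de$.

(1) Put $w=\phi-z$. The pair $(w,r)$ solves \eqref{lin} with
\begin{align*}
f&=b(\phi)-b(z)-Bw+2e^{\be t}\big(A(\phi)-A(z)\big)r,\\
g&=-\big(\nabla b(\phi)-B\big)^\top r-e^{\be t}r^\top\nabla A(\phi)r,
\end{align*}
so $|f|+|g|\lesssim M^2e^{\be t}$. Also $w(-T)=0$ and $Q^\top r(-T)=0$. Lemma \ref{lem-lin} with $\om=0$ gives
$$
\|r\|_0\lesssim|r(0)|+M^2,\qquad|r(0)|\lesssim|Pw(0)|+M^2.
$$
Moreover,
$$
|w(t)|=\Big|\int_{-T}^t\Psi(t,s)\big(2e^{\be s}Ar+f\big)\,ds\Big|\lesssim e^{\be t}\big(\|r\|_0+M^2\big).
$$
Thus $M\lesssim|r(0)|+M^2$, and $M\lesssim|r(0)|$ for small $\de$.

The points $z(0)$ and $\pi(\phi(0))$ of the $C^2$ manifold $\AAa$ are at most $2M$ apart, so their difference is within $O(M^2)$ of $T_{z(0)}\AAa=\ker P$. Hence $|Pw(0)|\lesssim\dist(\phi(0),\AAa)+M^2$. Since $M^2\lesssim\de|r(0)|$, the second inequality follows.

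(2) We have $D_YZ(t,Y)=D_YZ(t,(z,0))+O(\de)$, so $y$ solves \eqref{lin} with source $R+O(\de|y|)$. At time $-T$,
$$
D\Ga(Y)y=\big((I-\Pi)\xi,\ \Pi q\big)+O(\de|y|),\qquad P=P(I-\Pi),\qquad Q^\top=Q^\top\Pi.
$$
Therefore $\La\lesssim\|R\|_\om+e^{-\om T}|D\Ga(Y)y(-T)|+\de\|y\|_\om$. Apply the last assertion of Lemma \ref{lem-lin}, as \eqref{gap} allows, and absorb $\de\|y\|_\om$.
\end{proof}

Fix such a $\de$. Let $\UU=\{x:\dist(x,\AAa)<\de_1\}$, where $\de_1<\de$ is so small that Lemma \ref{lem-adm} (1) gives $M\le\de/2$ whenever $\phi(0)\in\UU$.

\begin{prop}\label{prop-bvp}
For $1\le T<\infty$ and $x\in\UU$, there is exactly one admissible solution $Y_T(\cdot\,;x)$ with $\phi(0)=x$. It is $C^{k'}$ in $x$, and
\begin{equation}\label{der}
\|\pa_x^\nu Y_T(\cdot\,;x)\|_{|\nu|\ga}\lesssim1,\qquad1\le|\nu|\le k'.
\end{equation}
\end{prop}

\begin{proof}
The initial values $Y(-T)$ of admissible solutions form an open subset $\EE$ of $\NN$, and the map $E:Y(-T)\mapsto\phi(0)$ is $C^{k'}$ on $\EE$. A vector in the kernel of $DE$ generates a solution $y$ as in Lemma \ref{lem-adm} (2) for which the whole right side vanishes. So $DE$ is injective, and $E$ is a local diffeomorphism.

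The set $E^{-1}(\UU)$ lies in the compact subset $\{M\le\de/2\}$ of $\EE$. Thus $E:E^{-1}(\UU)\to\UU$ is proper, and the number of preimages of $x\in\UU$ is finite and locally constant. For $x\in\AAa$ this number is one, since Lemma \ref{lem-adm} (1) forces $Y=(z,0)$. Every component of $\UU$ meets $\AAa$, so the number is one throughout $\UU$. This proves existence, uniqueness and smoothness.

Put $y_\nu=(\xi_\nu,q_\nu)=\pa_x^\nu Y_T$. Differentiating \eqref{scaled} and the two boundary conditions gives
\begin{equation}\label{var}
\dot y_\nu=D_YZ(t,Y_T)y_\nu+R_\nu,\qquad\xi_\nu(0)=\pa_x^\nu x,\qquad D\Ga(Y_T(-T))\,y_\nu(-T)=R'_\nu.
\end{equation}
By the chain rule, $R_\nu$ and $-R_\nu'$ are sums of terms $D_Y^iZ[y_{\nu_1},\dots,y_{\nu_i}]$ and $D^i\Ga[y_{\nu_1},\dots,y_{\nu_i}]$, respectively. Here $2\le i\le|\nu|$, and the $\nu_l$ are non-zero multi-indices with sum $\nu$. If \eqref{der} holds for lower orders, then $\|R_\nu\|_{|\nu|\ga}\lesssim1$ and $|R'_\nu|\lesssim e^{|\nu|\ga T}$. So \eqref{der} follows by induction from Lemma \ref{lem-adm} (2).
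\end{proof}

\subsection{A regular solution of the HJE}

\begin{prop}\label{prop-sol}
There is $\hat V\in C^{k'+1}(\UU)$ with the following properties. For $x\in\UU$, the solution $(\phi_x,p_x)$ of \eqref{ham} with value $(x,\nabla\hat V(x))$ at $t=0$ exists for all $t\le0$, and
\begin{equation}\label{decay}
\dist(\phi_x(t),\AAa)+|p_x(t)|\le\de e^{\be t},\qquad\hat V(x)=I(\phi_x).
\end{equation}
Moreover, $H(x,\nabla\hat V(x))=0$ and
\begin{equation}\label{comparable}
\dist(x,\AAa)\lesssim|\nabla\hat V(x)|\lesssim\dist(x,\AAa).
\end{equation}
\end{prop}

\begin{proof}
Write $Y_T=(\phi_T,e^{-\be t}p_T)$ and $F_T(x)=p_T(0;x)$. By \eqref{der} and the Arzel\`a-Ascoli theorem, $F_{T_n}\to F$ locally uniformly in $\UU$ for some sequence $T_n\to\infty$.

Let $x_n\to x\in\UU$. The solutions $Y_{T_n}(\cdot\,;x_n)$ stay in a fixed compact set. So they converge, locally uniformly in $t\le0$, to the solution $Y=(\phi_x,e^{-\be t}p_x)$ of \eqref{scaled} with $Y(0)=(x,F(x))$. Passing to a limit of the associated orbits in $\AAa$, we see that $Y$ is admissible with $T=\infty$, and that
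\begin{equation}\label{F-comparable}
\dist(x,\AAa)\le M\lesssim|F(x)|\lesssim\dist(x,\AAa).
\end{equation}

We claim that, for $|\nu|\le k'$, the functions $\pa_x^\nu Y_{T_n}(\cdot\,;x_n)$ converge locally uniformly in $t$ to a limit depending only on $x$. Suppose this holds for lower orders. By \eqref{der} and \eqref{var}, these functions are locally bounded and equicontinuous in $t$. Any subsequential limit has finite $\|\cdot\|_{|\nu|\ga}$ norm. It satisfies the first two equations of \eqref{var} along $Y$, with $R_\nu$ determined by the lower order limits. By Lemma \ref{lem-adm} (2) with $T=\infty$, the difference of two such limits is zero. This proves the claim.

As the convergent sequence $x_n$ was arbitrary, each $\pa^\nu F_{T_n}$ converges locally uniformly in $\UU$. Hence $F\in C^{k'}(\UU)$.

Now set
$$
\hat V_T(x)=I(\phi_T)=\int_{-T}^0\big(p_T\cdot\dot\phi_T-H(\phi_T,p_T)\big)\,dt=\int_{-T}^0p_T^\top A(\phi_T)p_T\,dt.
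$$
By \eqref{ham}, $\pa_{x_i}\hat V_T=\big[p_T\cdot\pa_{x_i}\phi_T\big]_{t=-T}^{t=0}$. At time $-T$, the first factor is normal to $\AAa$ and the second is tangent to it. Thus $\nabla\hat V_T=F_T$. Since $|p_T|\le\de e^{\be t}$, dominated convergence gives $\hat V_{T_n}(x)\to I(\phi_x)=:\hat V(x)$. Therefore $\nabla\hat V=F$ and $\hat V\in C^{k'+1}(\UU)$.

The bound in \eqref{decay} follows from the admissibility of $Y$, and \eqref{comparable} from \eqref{F-comparable}. Finally, $H$ is constant along $(\phi_x,p_x)$ and tends to $0$ as $t\to-\infty$, so $H(x,F(x))=0$.
\end{proof}

\section{\bf Regularity of the quasi-potential}\label{sec-reg}

\subsection{Local regularity}

\begin{proof}[Proof of Theorem \ref{thm-B}]
The function $\hat V(x)=\int_{-\infty}^0p_x^\top A(\phi_x)p_x\,dt$ is non-negative. It vanishes exactly when $p_x(0)=0$, that is, by \eqref{comparable}, exactly on $\AAa$. Put
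$$
\UU'=\{x:\dist(x,\AAa)<\de_1/2\},\qquad\rho_0=\min_{\pa\UU'}\hat V>0,\qquad X=b+2A\nabla\hat V.
$$
If $\phi\in\Phi_x$ stays in $\UU$, then \eqref{square} and the HJE give
\begin{equation}\label{verify}
I(\phi)=\hat V(x)+\frac14\int_{-\infty}^0|\dot\phi-X(\phi)|^2_{A^{-1}(\phi)}\,dt.
\end{equation}
If $\phi\in\Phi_x$ does not stay in $\UU'$, then \eqref{verify}, applied up to the first time $\phi$ meets $\pa\UU'$, gives $I(\phi)\ge\rho_0$. Thus $V\ge\rho_0$ outside $\UU'$, and $V\ge\min\{\hat V,\rho_0\}$ in $\UU'$. On the other hand, $V\le\hat V$ in $\UU$ by \eqref{decay}. Hence $\rho_0\le\rho_V$,
$$
\OO=\{V<\rho_0\}=\{x\in\UU':\hat V(x)<\rho_0\},\qquad\text{and}\qquad V=\hat V\ \text{ in }\OO.
$$

(1) Only the Hessian remains to be examined. It is positive semi-definite at $x\in\AAa$ because $x$ is a minimum point. Its kernel contains $T_x\AAa$ because $\nabla V=0$ on $\AAa$. By \eqref{comparable}, the kernel contains no non-zero normal vector.

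(3) For $x\in\OO$, the path $\phi_x$ is a minimizer. Any minimizer has action less than $\rho_0$, so it stays in $\UU'$ and solves $\dot\phi=X(\phi)$ by \eqref{verify}. Since $X$ is $C^1$, it equals $\phi_x$. Comparing with the first equation of \eqref{ham} gives $p_x=\nabla\hat V(\phi_x)$. Also $\frac{d}{dt}\hat V(\phi_x)=L(\phi_x,\dot\phi_x)\ge0$, so $\phi_x$ stays in $\OO$.

(2) The graph of a $C^{k'}$ gradient is a $C^{k'}$ Lagrangian submanifold, and its backward invariance follows from (3). By \eqref{decay}, the decay estimate holds for the $\be$ fixed in Section \ref{sec-ham}, and so for all smaller ones. For $\be'\in(\be,\be_*)$, the same construction gives the rate $\be'$ on the graph of $\nabla V$ over a smaller neighborhood of $\AAa$. By \eqref{decay}, all trajectories in $\WW^u$ enter that part of the graph within a uniformly bounded backward time. So the rate $\be'$ holds on all of $\WW^u$.
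\end{proof}

\subsection{Global regularity}

The \emph{momentum} of a path $\phi$ is $p=\frac12A^{-1}(\phi)(\dot\phi-b(\phi))$. By concatenation, if $\phi$ is a minimizer, then so is $\phi(t+\cdot)$ for each $t\le0$, and $V$ is non-decreasing along $\phi$.

\begin{lem}\label{lem-min}
Every $x\in\Om^V$ has a minimizer. If $\phi$ is a minimizer for $x$ with momentum $p$, then $(\phi,p)$ solves \eqref{ham}, and the following hold for small $v\in\R^d$.
\begin{itemize}
\item[(1)] $V(x+v)\le V(x)+p(0)\cdot v+C|v|^2$. The constant and the range of $v$ are locally uniform in $x$ and independent of $\phi$. In particular, $p(0)=\nabla V(x)$ if $V$ is differentiable at $x$.
\item[(2)] If $t_0<0$ and $y=\phi(t_0)$, then $V(y+v)\ge V(y)+p(t_0)\cdot v-C|v|^2$, where the constant and the range of $v$ may depend on $\phi$ and $t_0$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\rho\in(V(x),\rho_V)$. Paths in $\Phi_x$ with action at most $\rho$ stay in the compact set $K=\{V\le\rho\}$, and are uniformly bounded in $H^1$ on intervals of unit length. So a minimizing sequence has a subsequence converging locally uniformly and weakly in $H^1_{loc}$. By lower semicontinuity, its limit $\phi$ satisfies $I(\phi)\le V(x)$. In the same way, if $t_n\to-\infty$, a subsequence of $\phi(t_n+\cdot)$ converges to a path $\R\to K$ with zero action. That path is a complete orbit of $\vp^t$ in $K$, so it lies in $\AAa$ by {\bf(H1)}. Hence $\phi\in\Phi_x$, and $\phi$ is a minimizer.

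For any minimizer, the Euler-Lagrange equation in integral form shows that $p$ is locally absolutely continuous and that $(\phi,p)$ solves \eqref{ham}. Since $p\in L^2(-\infty,0)$, the constant $H(\phi,p)$ is zero. Thus $p$ and $\dot\phi$ are bounded in terms of $K$ alone. For an affine function $\chi$ on $[t_1,t_2]$, Taylor's formula and \eqref{ham} give
$$
\int_{t_1}^{t_2}L(\phi+\chi v,\dot\phi+\dot\chi v)\,dt=V(\phi(t_2))-V(\phi(t_1))+\big[\chi\,p\cdot v\big]_{t_1}^{t_2}+O(|v|^2).
$$
The left side is at least $V(\phi(t_2)+\chi(t_2)v)-V(\phi(t_1)+\chi(t_1)v)$. Taking $\chi=1+t$ on $[-1,0]$ gives (1), and taking $\chi=t/t_0$ on $[t_0,0]$ gives (2).
\end{proof}

\begin{lem}\label{lem-propagate}
If $\phi$ is a minimizer for $x\in\Om^V$ and $t_0<0$, then $V$ is $C^{k'+1}$ near $y=\phi(t_0)$.
\end{lem}

\begin{proof}
Put $p_0=p(t_0)$. For $y'$ near $y$, let $p'$ be the final momentum of any minimizer for $y'$. Apply Lemma \ref{lem-min} (2) at $y$, and then Lemma \ref{lem-min} (1) at $y'$ and at $y$. For small $v$, this gives
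\begin{align*}
V(y)+p_0\cdot(y'-y+v)-C|y'-y+v|^2&\le V(y'+v)\le V(y')+p'\cdot v+C|v|^2\\
&\le V(y)+p_0\cdot(y'-y)+p'\cdot v+C|y'-y|^2+C|v|^2.
\end{align*}
Hence $(p_0-p')\cdot v\le C(|y'-y|^2+|v|^2)$. Choosing $v$ to be a small fixed multiple of $p_0-p'$, which is bounded, we get
\begin{equation}\label{lip}
|p'-p_0|\le C|y'-y|.
\end{equation}

Choose $\tau>0$ with $\eta:=\phi(t_0-\tau)\in\OO$. For $\eta'$ near $\eta$, define $C^{k'}$ maps $E_1,E_2$ by
$$
\big(E_1(\eta'),E_2(\eta')\big)=\Phi_H^\tau\big(\eta',\nabla V(\eta')\big).
$$
Then $E_1(\eta)=y$. By \eqref{lip}, the chosen minimizer for $y'$ is at time $-\tau$ at a point $\eta'$ with $|\eta'-\eta|\le C|y'-y|$. So $\eta'\in\OO$, and the momentum there is $\nabla V(\eta')$ by Lemma \ref{lem-min} (1). We have shown that for every $y'$ near $y$ there is $\eta'$ with
$$
y'=E_1(\eta'),\qquad p'=E_2(\eta'),\qquad|\eta'-\eta|\le C|y'-y|.
$$
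Taking $y'=y+sv$ and letting $s\to0$ shows that every $v\in\R^d$ is in the range of $DE_1(\eta)$. Thus $E_1$ has a $C^{k'}$ local inverse, and $p'=E_2(E_1^{-1}(y'))$. By Lemma \ref{lem-min} (1), the gradient of the locally Lipschitz function $V$ agrees a.e.\ near $y$ with the $C^{k'}$ map $E_2\circ E_1^{-1}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Let $G$ be the set of points of $\Om^V$ near which $V$ is $C^{k'+1}$. It is open and contains $\OO$. By Lemma \ref{lem-propagate}, a minimizer for any $x\in\Om^V$ lies in $G$ for $t<0$. Hence $G$ is dense in $\Om^V$, and every point of $G$ is joined within $G$ to points arbitrarily close to $\AAa$.

The set $\AAa$ is connected. Indeed, if $K\subset\Om$ is a compact connected set containing $\AAa$, then the connected sets $\vp^t(K)$ contain $\AAa$ and shrink to it by {\bf(H1)}. Therefore $G$ is connected.

Let $x\in G$. Every minimizer for $x$ has final momentum $\nabla V(x)$ and solves \eqref{ham} together with its momentum, so the minimizer $\phi$ is unique. It lies in $G$ for all $t\le0$, and its momentum is $\nabla V(\phi)$ by Lemma \ref{lem-min} (1). For sufficiently negative $t$ we have $\phi(t)\in\OO$, and so $(\phi(t),\nabla V(\phi(t)))\in\WW^u$.
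\end{proof}

\end{document}
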